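# Sharp conditions for the convergence of the cost of QuickSelect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Nakama proved that the cost of QuickSelect, divided by the number of keys, converges in $L^p$ if the cost of a comparison is $\epsilon$-tame with $\epsilon<1/p$. We replace this hypothesis by a necessary and sufficient condition, for every $p\ge1$ and every cost function. For $p>2$ the condition is only that one comparison has a finite $p$-th moment. It then also gives almost sure convergence, convergence of the worst-case cost, and an error bound uniform in the rank. We also find the exact tameness thresholds for almost sure convergence: $1/2$ for general rank sequences and $2/3$ for the ranks $\lceil\alpha n\rceil$. For QuickVal and QuickMin no hypothesis is needed.

## 1. Setting and results

### The model

We use the model of Fill and Nakama [FN]. The keys are represented by i.i.d. uniform *seeds* $U_1,U_2,\dots$ in $[0,1]$. Comparing seeds $u$ and $t$ costs $\beta(u,t)$, where $\beta:[0,1]^2\to[0,\infty)$ is symmetric and measurable. We extend $\beta$ by zero to $\mathbb R^2$. The pivot of a sublist is its earliest seed; uniformly random pivots give the same distribution of the cost.

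Index the nodes of the infinite binary tree by binary strings $\theta$, and put $J_\varnothing=[0,1]$. Let $\tau_\theta=\min\{i:U_i\in J_\theta\}$ and $P_\theta=U_{\tau_\theta}$. Let $J_{\theta0},J_{\theta1}$ be the two components of $J_\theta\setminus\{P_\theta\}$. Define

$$S_{n,\theta}=\sum_{\tau_\theta<i\le n}\mathbf 1\{U_i\in J_\theta\}\,\beta(U_i,P_\theta),\qquad I_\theta=\int_{J_\theta}\beta(u,P_\theta)\,du,$$

$$V_n(a)=\sum_{\theta:\,a\in J_\theta}S_{n,\theta},\qquad S(a)=\sum_{\theta:\,a\in J_\theta}I_\theta .$$

Then $V_n(a)$ is the cost of QuickVal, which searches for the value $a$. The cost of QuickSelect for rank $m$ is

$$Q_{n,m}=V_n(U_{m:n}),$$

where $U_{m:n}$ is the $m$-th smallest of $U_1,\dots,U_n$. We write $Q_{n,m}[\varphi]$, $S[\varphi]$, and so on, when another cost $\varphi$ replaces $\beta$.

Fix $\alpha\in[0,1]$. A deterministic sequence of ranks $(m_n)$ is *admissible* if $m_n/n\to\alpha$. QuickSelect along such a sequence is called QuickQuant. We study the property

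> $\mathsf L_p(\alpha)$: $S(\alpha)\in L^p$, and $Q_{n,m_n}/n\to S(\alpha)$ in $L^p$ for every admissible sequence.

### Previous results

The cost is *$\epsilon$-tame* if $\beta(u,t)\le c|u-t|^{-\epsilon}$ for some $c$.

- For $\beta\equiv1$ the limit law is due to Grübel and Rösler [GR]; for the worst case over ranks see also [De, Pl]. Vallée, Clément, Fill and Flajolet [VCFF] found the asymptotic mean number of symbol comparisons for tame sources.
- The main theorem of [FN] (Theorem 4.1) says that $\mathsf L_p(\alpha)$ holds if $\beta$ is $\epsilon$-tame with $\epsilon<1/p$. That paper also proves $V_n(\alpha)/n\to S(\alpha)$ almost surely when $\epsilon<1/4$.
- Fill and Matterer [FM1] introduced the tree process $(S_{n,\theta})_\theta$. For suitably tame costs they proved that it converges, after normalization, in $L^p$ and almost surely. They deduced convergence for fixed quantiles and for the worst case.
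- At second order, Fill and Matterer [FM2] proved a mixed normal limit for $(V_n(\alpha)-nS(\alpha))/\sqrt n$ when $\epsilon<1/2$. Ischebeck and Neininger [IN] proved a functional version, assuming $\sup_u\mathbb P(\beta(u,U_1)\ge x)\le cx^{-1/\epsilon}$ with $\epsilon<1/4$.

These hypotheses are sufficient conditions that control $\beta(u,\cdot)$ uniformly in $u$. To my knowledge, no necessary and sufficient condition was known.

### New results

Let $B(a,h)=(a-h,a+h)$. For $r\ge1$ put

$$w_r(a,h)=\int_{B(a,h)}\Big(\int_{B(a,h)}\beta(u,t)\,du\Big)^r dt,\qquad W_r(a)=\int_0^\infty\frac{w_r(a,h)}{h^2}\,dh,$$

and $\kappa_r=\sup_{a\in[0,1]}W_r(a)$. In particular,

$$W_1(a)=\iint\frac{\beta(u,t)}{\max(|u-a|,|t-a|)}\,du\,dt.\tag{1}$$

Let $\beta_\delta=\beta\,\mathbf 1_{B(\alpha,\delta)^2}$ and $\bar\beta_\delta=\beta-\beta_\delta$. Consider the conditions

> $(K_r)$: $\kappa_r[\beta_\delta]\to0$ as $\delta\downarrow0$.
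>
> $(D_p)$: $\iint_{u<t}\beta(u,t)^p\,k_{n,m_n}(u,t)\,du\,dt=o(n^p)$ for every admissible sequence.

Here $k_{n,m}$ is the polynomial

$$k_{n,m}(u,t)=\sum_{1\le i<j\le n}\frac{2}{\max(j,m)-\min(i,m)+1}\cdot\frac{n!\,u^{i-1}(t-u)^{j-i-1}(1-t)^{n-j}}{(i-1)!\,(j-i-1)!\,(n-j)!}.$$

**Theorem 1.** *Let $\alpha\in[0,1]$ and $1\le p<\infty$. Property $\mathsf L_p(\alpha)$ holds if and only if $\beta\in L^p([0,1]^2)$ and the following further conditions hold.*

| Range of $p$ | Further conditions |
|---|---|
| $p>2$ | none |
| $p=2$ or $p=1$ | $(K_1)$ |
| $1<p<2$ | $(K_1)$, $(K_p)$ and $(D_p)$ |

*If $0<\alpha<1$ and $p>3/2$, then $(D_p)$ follows from $\beta\in L^p$.*

The moment condition alone suffices only for $p>2$. Indeed, let $d=\max(|u-\alpha|,|t-\alpha|)$. The cost $1/(d\log(e/d))$ lies in $L^2$ but violates $(K_1)$.

For the next result let

$$\mathcal E_n=\sum_{k\ge0}\max_{|\theta|=k}|S_{n,\theta}-nI_\theta|.$$

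This bounds both $\sup_a|V_n(a)-nS(a)|$ and $\max_m|Q_{n,m}-nS(U_{m:n})|$.

**Theorem 2.** *Let $p>2$ and $\beta\in L^p$. If $1/2\le\lambda\le1$ and $\lambda>2/p$, then*

$$\Big\|\max_{l\le n}\mathcal E_l\Big\|_p\le C_{p,\lambda}\,\|\beta\|_p\,n^\lambda.\tag{2}$$

*Moreover, almost surely and in $L^p$,*

$$\sup_a\Big|\frac{V_n(a)}n-S(a)\Big|\to0,\qquad \max_m\frac{Q_{n,m}}n\to\sup_aS(a),\qquad \frac{Q_{n,m_n}}n\to S(\alpha),$$

*the last for every admissible sequence.*

**Theorem 3.**

*(a) For every cost function, $V_n(\alpha)/n\to S(\alpha)\in[0,\infty]$ almost surely. This includes QuickMin, since $Q_{n,1}=V_n(0)$.*

*(b) Let $\beta$ be $\epsilon$-tame. Then $Q_{n,m_n}/n\to S(\alpha)$ almost surely if $\epsilon<1/2$ and $(m_n)$ is admissible. The same holds if $\epsilon<2/3$ and $m_n=\alpha n+O(\sqrt n)$.*

*(c) Both thresholds are sharp, even for symbol comparisons. Let $0<\alpha<1$. There are a source with $1/2$-tame cost and an admissible sequence for which $\limsup Q_{n,m_n}/n=\infty$ almost surely. The same happens for a source with $2/3$-tame cost and $m_n=\lceil\alpha n\rceil$.*

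For symbol comparisons, the keys are infinite words drawn from a source, and $\beta$ is the first position at which two words differ. Let $p_v$ be the probability that a word has the prefix $v$.

**Corollary 4.** *For symbol comparisons and $p>2$, property $\mathsf L_p(\alpha)$ holds if and only if*

$$\sum_v(|v|+1)^{p-1}p_v^2<\infty.$$

*For the intermittent source of exponent $\gamma$ in [FN] and any $p\ge1$, it holds if and only if $\gamma>1$ and $p<2\gamma$. For $\gamma>1$ the almost sure conclusions of Theorem 2 also hold.*

For this source, the theorem of [FN] requires $p<\gamma$, and its almost sure result requires $\gamma>4$.

## 2. Preliminaries

Write $\mathcal F_n=\sigma(U_1,\dots,U_n)$ and $T_n=U_{m_n:n}$. Constants $c,C$ may change from line to line.

We use the von Bahr–Esseen inequality [vBE]: martingale differences satisfy $\mathbb E|\sum d_i|^p\le2\sum\mathbb E|d_i|^p$ for $1\le p\le2$. We also use Lévy's conditional Borel–Cantelli lemma: up to a null set, events $E_n\in\mathcal F_n$ occur infinitely often exactly when $\sum\mathbb P(E_n\mid\mathcal F_{n-1})=\infty$.

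Let $\mu_k=\max_{|\theta|=k}|J_\theta|$ and $\mu_{-1}=1$. Each interval is split uniformly, so

$$\mathbb E\mu_k^2\le\mathbb E\sum_{|\theta|=k}|J_\theta|^2=(2/3)^k.\tag{3}$$

Fix $\theta$ with $|\theta|=k$. Let $\mathcal A_\theta$ be generated by the $k+1$ intervals on the path from the root to $\theta$. Given $\mathcal A_\theta$, the time $\tau_\theta$ is a sum of independent geometric variables whose success probabilities are the lengths of these intervals. The pivot $P_\theta$ is conditionally uniform on $J_\theta$ and independent of $\tau_\theta$.

Let $h=|J_\theta|$, and let $g$ be the length of the parent interval ($g=1$ at the root). For $q\ge0$ we obtain

$$\mathbb P(\tau_\theta\le n\mid\mathcal A_\theta)\le(1\wedge nh)(1\wedge ng),\qquad \mathbb E[\tau_\theta^q\mid\mathcal A_\theta]\le C_q\Big(\frac{k+1}h\Big)^q.\tag{4}$$

Put $M_{l,\theta}=S_{l,\theta}-(l-\tau_\theta)_+I_\theta$. Given $\mathcal F_{\tau_\theta}$, this is a centered random walk started at time $\tau_\theta$. For $q\ge2$, the inequalities of Doob and Rosenthal [Ro] give

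$$\mathbb E\Big[\max_{l\le n}|M_{l,\theta}|^q\,\Big|\,\mathcal F_{\tau_\theta}\Big]\le C_q\mathbf 1\{\tau_\theta\le n\}\Big\{\Big(n\int_{J_\theta}\beta(u,P_\theta)^2du\Big)^{q/2}+n\int_{J_\theta}\beta(u,P_\theta)^qdu\Big\}.\tag{5}$$

Finally, note that $\mathcal E_1=\sum_k\max_{|\theta|=k}I_\theta$. Almost surely $\alpha$ is not a seed, so for each $k$ some interval of level $k$ is a neighbourhood of $\alpha$ in $[0,1]$. On that interval, $|S(a)-S(\alpha)|\le\sum_{l>k}\max_{|\theta|=l}I_\theta$. Since $T_n\to\alpha$ almost surely,

$$S(T_n)\to S(\alpha)\quad\text{almost surely on }\{\mathcal E_1<\infty\}.\tag{6}$$

## 3. Proof of Theorem 2

As in [FM1], we estimate the tree process level by level. In place of tameness, we use the disjointness of the squares $J_\theta^2$ on each level.

Put $s=p\lambda$, so that $s>2$ and $p/2\le s\le p$. Put $\eta=\min(1,s-2)$. Fix $\theta$, with $k,h,g$ as above, and let $b_\theta=\iint_{J_\theta^2}\beta^p$. We have

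$$S_{l,\theta}-lI_\theta=M_{l,\theta}-(l\wedge\tau_\theta)I_\theta.$$

Apply (5) with $q=p$, together with Hölder's inequality $(\int_{J_\theta}\beta^2du)^{p/2}\le h^{p/2-1}\int_{J_\theta}\beta^pdu$. Averaging over $P_\theta$ and using (4) gives

$$\mathbb E\Big[\max_{l\le n}|M_{l,\theta}|^p\,\Big|\,\mathcal A_\theta\Big]\le Cn^2b_\theta\,\big\{(nh)^{p/2-2}+(nh)^{-1}\big\}(1\wedge nh)(1\wedge ng).$$

Considering $nh\le1$ and $nh>1$ separately shows that

$$\big\{(nh)^{p/2-2}+(nh)^{-1}\big\}(1\wedge nh)\le2(1\vee ng)^{s-2}.$$

Also $(1\vee ng)^{s-2}(1\wedge ng)\le n^{s-2}g^\eta$. So the conditional expectation is at most $Cn^sg^\eta b_\theta$.

For the other term, Hölder's inequality gives $\mathbb E[I_\theta^p\mid\mathcal A_\theta]\le h^{p-2}b_\theta$. Moreover $(n\wedge\tau_\theta)^p\le n^s\tau_\theta^{p-s}$. By (4) and conditional independence,

$$\mathbb E[(n\wedge\tau_\theta)^pI_\theta^p\mid\mathcal A_\theta]\le C(k+1)^pn^sh^{s-2}b_\theta\le C(k+1)^pn^sg^\eta b_\theta.$$

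Now $g\le\mu_{k-1}$ and $\sum_{|\theta|=k}b_\theta\le\|\beta\|_p^p$. Hence, by (3),

$$\mathbb E\sum_{|\theta|=k}\max_{l\le n}|S_{l,\theta}-lI_\theta|^p\le C(k+1)^p(2/3)^{k\eta/2}\,n^s\|\beta\|_p^p.$$

Taking $p$-th roots and summing over $k$ proves (2).

Choose $\lambda<1$. Then (2) gives $\mathcal E_n/n\to0$ in $L^p$. Markov's inequality and Borel–Cantelli along $n=2^j$ give the same almost surely. This proves the first limit.

The case $n=1$ of (2) gives $\sup_aS(a)\le\mathcal E_1\in L^p$. Every partial sum of the series $S(a)$ equals $S(P_\theta)$ for some $\theta$. Therefore $\max_mS(U_{m:n})\uparrow\sup_aS(a)$, which gives the second limit. The third follows from (6). In both cases dominated convergence supplies the $L^p$ statement. ∎

Theorem 2 shows that bounded costs satisfy $\mathsf L_p(a)$ for all $p$ and $a$. Apply it to $\beta\wedge L$ and let $L\to\infty$. For every cost, every $p\ge1$ and every sequence with $m_n/n\to a$, this gives

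$$S(a)\le\liminf_n\frac{Q_{n,m_n}}n\ \text{ a.s.},\qquad \|S(a)\|_p\le\liminf_n\frac{\|Q_{n,m_n}\|_p}n.\tag{7}$$

## 4. A moment inequality for $p\le2$

**Proposition 5.** *For all $1\le m\le n$ we have $\mathbb EQ_{n,m}\le16n\kappa_1$. For $1<p\le2$,*

$$\|Q_{n,m}\|_p\le32\,n\kappa_1+104\big(16\,n^p\kappa_p+\mathbb EQ_{n,m}[\beta^p]\big)^{1/p}.$$

The difficulty is that the target $U_{m:n}$ depends on the seeds. We handle this by comparing the intervals visited by QuickSelect with those visited by QuickVal.

### The intervals visited

Define a measure $\nu$ on intervals as follows. It gives mass $1$ to $[0,1]$. For $0<x<y<1$ it has densities

$$\frac{dy}y\ \text{ on }[0,y),\qquad \frac{dx}{1-x}\ \text{ on }(x,1],\qquad \frac{2\,dx\,dy}{(y-x)^2}\ \text{ on }(x,y).$$

Then $\mathbb E\sum_\theta\psi(J_\theta)=\int\psi\,d\nu$ for $\psi\ge0$; compare [FN, Proposition A.1]. Indeed, $(x,y)$ occurs in the tree exactly when seeds at $x$ and $y$ arrive before every seed between them. This has density $2\sum_{j\ge2}(j-1)(1-y+x)^{j-2}=2(y-x)^{-2}$. Similarly, $[0,y)$ has density $\sum_{j\ge1}(1-y)^{j-1}=1/y$.

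Put

$$\psi_r(J)=\frac1{|J|}\int_J\Big(\int_J\beta(u,t)\,du\Big)^rdt.$$

**Lemma 6.** *For $a\in[0,1]$ and $r\ge1$,*

$$\frac14\int_0^{1/2}\frac{w_r(a,h)}{h^2}\,dh\ \le\ \mathbb E\sum_{\theta:\,a\in J_\theta}I_\theta^r=\int_{J\ni a}\psi_r\,d\nu\ \le\ 4W_r(a).$$

*Proof.* The equality holds because $P_\theta$ is uniform on $J_\theta$.

If $a\in J$ and $|J|=h$, then $\psi_r(J)\le w_r(a,h)/h$. Under $\nu$ restricted to $\{J\ni a\}$, the length has a unit atom at $1$ and density at most $4/h$ on $(0,1)$. Since $w_r(a,1)=\int_1^\infty w_r(a,h)h^{-2}dh$, the upper bound follows.

For the lower bound, assume by symmetry that $a\le1/2$. For $h<1/2$, keep only the intervals with right endpoint $y=a+h$ and left endpoint at most $(a-h)_+$. They satisfy $\psi_r(J)\ge w_r(a,h)/|J|$. The resulting coefficient of $w_r(a,h)\,dh$ is

$$y^{-2}+\int_0^{(a-h)_+}\frac{2\,dx}{(y-x)^3}=\big(y-(a-h)_+\big)^{-2}\ge(2h)^{-2}.\qquad∎$$

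Now fix $n$ and $m$. In round $k$ of QuickSelect, let $A_k$ be the current interval and $N_k$ the number of the $n$ seeds in it. Put $z_k=(N_k-1)/|A_k|$. Sums over $k$ run over the rounds that occur.

Write $x_i=U_{i:n}$, $x_0=0$ and $x_{n+1}=1$. For $0\le i<m<j\le n+1$, let $O_{ij}$ be the event that some round has active ranks exactly $i+1,\dots,j-1$. This happens if and only if the ranks in $\{i,j\}\cap[1,n]$ arrive before all these active ranks. So $O_{ij}$ depends only on the arrival order, which is independent of $(x_1,\dots,x_n)$.

**Lemma 7.** *For $1\le q\le2$ and $r\ge1$, we have $\mathbb E\sum_kz_k^q\,\psi_r(A_k)\le16\,n^q\kappa_r$.*

*Proof.* The case $n\le2$ is immediate, so let $n\ge3$. Only pairs $(i,j)$ with $N=j-i-1\ge2$ contribute. Put

$$e=|\{i,j\}\cap[1,n]|,\qquad M=N+e,\qquad l=(i-1)_+,\qquad l'=(n-j)_+.$$

Then $l+M+l'=n$, $M\ge3$, $l\le m-1$ and $l'\le n-m$. Also $\mathbb P(O_{ij})=1/\binom Me$.

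Multiply this probability by the density of the order statistics. The intensity of a round $(i,j)$ whose interval $J$ has endpoints $x<y$ comes out as

$$\pi_n(l,M,l')\,\nu(dJ),\qquad\text{where}\quad \pi_n(l,M,l')=\frac{n!}{l!\,M!\,l'!}\,x^l(y-x)^M(1-y)^{l'}.$$

Here $\pi_n(l,M,l')$ is the probability that, of $n$ uniform points, $l$ fall to the left of $J$, $M$ inside it and $l'$ to its right. For fixed $J$, distinct contributing pairs $(i,j)$ give distinct triples. Summing over these pairs,

$$\sum\pi_n(l,M,l')\le\mathbb P(U_{m:n}\in J).$$

With $z=(N-1)/|J|$, the bound $(N-1)^2\le M(M-1)$ gives

$$z^2\pi_n(l,M,l')\le n^2\pi_{n-2}(l,M-2,l').$$

In the latter configuration, the ranks inside $J$ form the nonempty range $[l+1,\,n-2-l']$, which meets $[m-2,m]$. Therefore

$$\sum z^2\pi_n(l,M,l')\le n^2\sum_{m'\in[m-2,m]\cap[1,n-2]}\mathbb P(U_{m':n-2}\in J).$$

Since $z^q\le n^q+n^{q-2}z^2$, the expectation in the lemma is at most $n^q$ times a sum of at most four integrals of the form $\int\psi_r(J)\,\mathbb P(Y\in J)\,\nu(dJ)$. By Fubini's theorem and Lemma 6, each is at most $4\kappa_r$. ∎

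**Lemma 8.** *Let $H=\sum_k1/N_k$. Then $\mathbb E[H\mid O_{ij}]\le6$ for all $i<m<j$.*

*Proof.* A round whose pivot has rank $r$ has size at least $|r-m|+1$. Rank $r$ is a pivot exactly when it arrives first among the ranks from $r$ to $m$.

If $i<r<j$, this event is independent of $O_{ij}$ and has probability $1/(|r-m|+1)$.

If $r>j$, then on $O_{ij}$ this event forces $r$ to be one of the first two arrivals among the ranks $\max(i,1),\dots,r$. The position of $r$ in that group is independent of the relative order of the other members, and that order determines $O_{ij}$. So the conditional probability is at most $2/(|r-m|+1)$. The case $r<i$ is symmetric.

The ranks $i$ and $j$ contribute at most $1/2$ each. Hence

$$\mathbb E[H\mid O_{ij}]\le1+2\sum_{d\in\mathbb Z}(|d|+1)^{-2}<6.\qquad∎$$

### Proof of Proposition 5

Let $X_k$ be the cost of round $k$, taken as zero if that round does not occur. Let $\mathcal H_k$ be generated by the ranks and values of the earlier pivots, and let $\mathcal G_k=\mathcal H_k\vee\sigma(x_1,\dots,x_n)$.

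Given $\mathcal H_k$, the active seeds $Y_1,\dots,Y_{N_k}$, in arrival order, are i.i.d. uniform on $A_k$. Given $\mathcal G_k$, the pivot is uniform among the active seeds. Thus

$$\widetilde X_k:=\mathbb E[X_k\mid\mathcal G_k]=\frac1{N_k}\sum_{r\ne s}\beta(Y_r,Y_s),\qquad \widehat X_k:=\mathbb E[X_k\mid\mathcal H_k]=z_k\psi_1(A_k).$$

Lemma 7 now gives the first assertion.

Let $1<p\le2$, and assume the claimed bound is finite. Independent nonnegative variables satisfy

$$\mathbb E\Big(\sum Z_i\Big)^p\le\Big(\sum\mathbb EZ_i\Big)^p+\sum\mathbb EZ_i^p.$$

To see this, use $(\sum Z_i)^p\le\sum_iZ_i\{Z_i^{p-1}+(\sum_{j\ne i}Z_j)^{p-1}\}$ and Jensen's inequality. Apply it to $X_k$ given $\mathcal H_k$ and the value of the pivot, then average over the pivot. By Lemma 7,

$$\Lambda:=\sum_k\mathbb EX_k^p\le\mathbb E\sum_kz_k^p\psi_p(A_k)+\mathbb EQ_{n,m}[\beta^p]\le16n^p\kappa_p+\mathbb EQ_{n,m}[\beta^p].\tag{8}$$

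Put $\Delta_k=\widetilde X_k-\widehat X_k$ and decompose

$$Q_{n,m}=\sum_k(X_k-\widetilde X_k)+\sum_k\Delta_k+\sum_k\widehat X_k.$$

*First sum.* Since $X_k$ is $\mathcal G_{k+1}$-measurable, the terms are martingale differences. By the von Bahr–Esseen inequality, the sum has $p$-th absolute moment at most $2^{p+1}\Lambda\le8\Lambda$.

*Second sum.* Condition on $\mathcal H_k$. Resampling one $Y_r$ changes $\widetilde X_k$ by $2(R-R')/N_k$, where $R,R'\ge0$ each have the conditional law of $X_k$. By Jensen's inequality, each increment of the Doob martingale of $\widetilde X_k$ along $Y_1,\dots,Y_{N_k}$ has $p$-th absolute moment at most $2(2/N_k)^p\,\mathbb E[X_k^p\mid\mathcal H_k]$. The von Bahr–Esseen inequality then gives

$$\mathbb E\big[N_k^{p-1}|\Delta_k|^p\mid\mathcal H_k\big]\le16\,\mathbb E[X_k^p\mid\mathcal H_k].$$

By Hölder's inequality,

$$\Big|\sum_k\Delta_k\Big|^p\le H^{p-1}\sum_kN_k^{p-1}|\Delta_k|^p.$$

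The last sum has the form $\sum_{i,j}\mathbf 1_{O_{ij}}F_{ij}(x_1,\dots,x_n)$ with $F_{ij}\ge0$. Both $H$ and $O_{ij}$ depend only on the arrival order. By independence and Lemma 8,

$$\mathbb E\Big|\sum_k\Delta_k\Big|^p\le6\,\mathbb E\sum_kN_k^{p-1}|\Delta_k|^p\le96\Lambda.$$

*Third sum.* We argue as in Khas'minskii's lemma. By (1), restricting $\beta$ to $A_k^2$ and rescaling $A_k$ to unit length gives a cost whose $\kappa_1$ is at most $\kappa_1/|A_k|$. Apply the first assertion to the rest of the run. When $N_k\ge2$,

$$\mathbb E\Big[\sum_{l\ge k}\widehat X_l\,\Big|\,\mathcal H_k\Big]\le\frac{16N_k\kappa_1}{|A_k|}\le32z_k\kappa_1.$$

When $N_k=1$ we have $\widehat X_k=0$. So by Lemma 7,

$$\mathbb E\Big(\sum_k\widehat X_k\Big)^2\le2\,\mathbb E\sum_k\widehat X_k\sum_{l\ge k}\widehat X_l\le64\kappa_1\,\mathbb E\sum_kz_k^2\psi_1(A_k)\le(32n\kappa_1)^2.$$

Adding the three $L^p$ norms and using (8) completes the proof. ∎

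## 5. Proof of Theorem 1

Ranks $i<j$ are compared exactly when one of them arrives first among the ranks $\min(i,m),\dots,\max(j,m)$. Hence

$$\mathbb EQ_{n,m}[\varphi]=\iint_{u<t}\varphi\,k_{n,m}\,du\,dt.$$

So $(D_p)$ says that $\mathbb EQ_{n,m_n}[\beta^p]=o(n^p)$.

### Localization

Fix $p\ge1$ and an admissible sequence. Write

$$\langle\varphi\rangle=\limsup_n\frac{\|Q_{n,m_n}[\varphi]\|_p}n.$$

We claim that for $0<\delta<1$,

$$\langle\bar\beta_\delta\rangle\le C_{p,\delta}\|\beta\|_p.\tag{9}$$

Fix $i<j\le n$ and condition on $(U_i,U_j)=(u,t)\notin B(\alpha,\delta)^2$. If these two seeds are compared, then the interval spanned by $u$, $t$ and $T_n$ contains none of $U_1,\dots,U_{i-1}$. If $|T_n-\alpha|\le\delta/2$, that interval contains an interval of length $\delta/2$ determined by $(u,t)$.

By Hoeffding's inequality, $|T_n-\alpha|>\delta/2$ has conditional probability at most $e^{-cn}$ for large $n$, uniformly in $i,j,u,t$. Minkowski's inequality therefore gives

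$$\|Q_{n,m_n}[\bar\beta_\delta]\|_p\le\|\beta\|_p\sum_{i<j\le n}\big((1-\delta/2)^{i-1}+e^{-cn}\big)^{1/p},$$

which proves (9). Applying (9) with exponent $1$ to the cost $\beta^p$, we also get

$$\mathbb EQ_{n,m_n}[\bar\beta_\delta^{\,p}]=O(n)\qquad\text{if }\beta\in L^p.\tag{10}$$

Suppose that $\beta\in L^p$ and $\langle\beta_\delta\rangle<\infty$. Then $S(\alpha)\in L^p$ by (7) and (9). Write $\beta=(\beta\wedge L)+(\beta-L)_+$. The bounded case, (7) and (9) give

$$\limsup_n\Big\|\frac{Q_{n,m_n}}n-S(\alpha)\Big\|_p\le2\langle(\beta-L)_+\rangle\le2\langle\beta_\delta\rangle+C_{p,\delta}\|(\beta-L)_+\|_p.$$

Letting $L\to\infty$,

$$\limsup_n\Big\|\frac{Q_{n,m_n}}n-S(\alpha)\Big\|_p\le2\langle\beta_\delta\rangle.\tag{11}$$

### Sufficiency

Theorem 2 covers $p>2$. For $p\le2$, by (11) it suffices to show that $\langle\beta_\delta\rangle\to0$ as $\delta\downarrow0$. For $1\le p<2$, this follows directly from the hypotheses and Proposition 5 applied to $\beta_\delta$.

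For $p=2$, Hardy's inequality gives

$$W_2[\varphi](a)\le\int_0^1\!\int_0^\infty\Big(\frac1h\int_0^h\big(\varphi(a+v,t)+\varphi(a-v,t)\big)dv\Big)^2dh\,dt\le8\|\varphi\|_2^2.$$

Also $\mathbb EQ_{n,m}[\varphi^2]\le n^2\|\varphi\|_2^2$, because each pair is compared at most once. Proposition 5 thus yields

$$\langle\beta_\delta\rangle\le32\kappa_1[\beta_\delta]+C\|\beta_\delta\|_2\to0.$$

### Necessity

Assume $\mathsf L_p(\alpha)$. Since $Q_{n,m}\ge\beta(U_1,U_2)$ for $n\ge2$, we have $\beta\in L^p$. By (11), the cost $\bar\beta_\delta$ satisfies $\mathsf L_p(\alpha)$. By subtraction, so does $\beta_\delta$.

Let $\xi>0$. By dominated convergence we can fix $\delta$ with $\|S[\beta_\delta](\alpha)\|_p<\xi$. There is then an $\eta>0$ such that

$$\|Q_{n,m}[\beta_\delta]\|_p\le\xi n\qquad\text{whenever }n>1/\eta\text{ and }|m/n-\alpha|<\eta.\tag{12}$$

Otherwise a sequence of counterexamples could be completed to an admissible sequence.

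Let $r\in\{1,p\}$ and $|a-\alpha|<\eta$. By (7) and (12), $\|S[\beta_\delta](a)\|_p\le\xi$. Since a sum of $r$-th powers of nonnegative numbers is at most the $r$-th power of their sum, Lemma 6 gives

$$\int_0^{1/2}w_r[\beta_\delta](a,h)\,h^{-2}\,dh\le4\xi^r.\tag{13}$$

Take $\delta'<\min(\delta,\eta/2,1/4)$ and any $a\in[0,1]$. Split the integral $W_r[\beta_{\delta'}](a)$ at $h=\delta'$. The part with $h<\delta'$ vanishes unless $|a-\alpha|<2\delta'$, so by (13) it is at most $4\xi^r$. The other part is at most

$$\frac{w_r[\beta_\delta](\alpha,\delta')}{\delta'}\le2\int_{\delta'}^{2\delta'}w_r[\beta_\delta](\alpha,h)\,h^{-2}\,dh\le8\xi^r.$$

Thus $\kappa_r[\beta_{\delta'}]\le12\xi^r$. This proves $(K_1)$ and $(K_p)$.

Finally, $Q_{n,m}[\beta_\delta^p]\le Q_{n,m}[\beta_\delta]^p$. For $p>1$, (10) and (12) therefore give $\limsup n^{-p}\,\mathbb EQ_{n,m_n}[\beta^p]\le\xi^p$. This proves $(D_p)$.

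### The last assertion

Let $0<\alpha<1$ and $\delta<\min(\alpha,1-\alpha)$. With $Z\sim\mathrm{Bin}(n-2,u)$, the definition of the kernel gives

$$k_{n,m}(u,t)\le2n^2\,\mathbb E\frac1{1+|Z+1-m|}.$$

Uniformly for $u\in B(\alpha,\delta)$, the atoms of $Z$ are $O(n^{-1/2})$. So $k_{n,m}=O(n^{3/2}\log n)$ there. Together with (10), this gives $(D_p)$ whenever $p>3/2$ and $\beta\in L^p$. ∎

## 6. Proof of Theorem 3

### Part (a)

We use a conditional form of Kolmogorov's truncation argument. Write $V_n(\alpha)=\sum_{j\le n}f_j(U_j)$, where

$$f_j(u)=\sum_{\theta:\ \alpha\in J_\theta,\ \tau_\theta<j}\mathbf 1\{u\in J_\theta\}\,\beta(u,P_\theta).$$

The function $f_j$ is $\mathcal F_{j-1}$-measurable, and $f_j\uparrow f$ with $\int_0^1f=S(\alpha)$. Put $Y_j=f_j(U_j)\wedge j$.

For $x\ge0$ we have $\sum_j\mathbf 1\{x>j\}\le x$ and $\sum_j(x\wedge j)^2/j^2\le2x$. Hence

$$\sum_j\mathbb P(f_j(U_j)>j\mid\mathcal F_{j-1})\le S(\alpha),\qquad \sum_jj^{-2}\,\mathbb E[Y_j^2\mid\mathcal F_{j-1}]\le2S(\alpha).$$

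Work on $\{S(\alpha)<\infty\}$. By Lévy's lemma, $Y_j=f_j(U_j)$ eventually. The martingale $\sum_j(Y_j-\mathbb E[Y_j\mid\mathcal F_{j-1}])/j$ converges, since its predictable quadratic variation is finite. Also

$$\mathbb E[Y_j\mid\mathcal F_{j-1}]=\int_0^1(f_j\wedge j)\ \uparrow\ S(\alpha).$$

Kronecker's lemma gives the claim.

On $\{S(\alpha)=\infty\}$, the bounded case gives $\liminf V_n(\alpha)/n\ge S[\beta\wedge L](\alpha)$, which tends to infinity with $L$. ∎

### Part (b)

If $\epsilon<1/2$, then $\beta\in L^p$ for some $p>2$, and Theorem 2 applies.

Now let $\epsilon<2/3$ and $m_n=\alpha n+O(\sqrt n)$. Since $I_\theta\le C|J_\theta|^{1-\epsilon}$, (3) shows that $\mathcal E_1<\infty$ almost surely. By (6) and (7), it suffices to prove

$$Q_{n,m_n}\le nS(T_n)+o(n)\quad\text{almost surely}.\tag{14}$$

Fix $b\in(3\epsilon/2,1)$. Let $N$ run through the powers of $2$, and consider $N/2<n\le N$.

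*Expensive comparisons.* Put $\omega=N^{-1/2}\log N$. By Hoeffding's inequality and Borel–Cantelli, $T_n\in B(\alpha,\omega)$ for all large $n$. In that case, if $U_i$ and $U_j$ are compared with $i<j$, then no seed earlier than $U_i$ lies between $U_i$ and $B(\alpha,\omega)$. This last event does not depend on $n$, and its probability is

$$\int_0^1\big(1-\operatorname{dist}(u,B(\alpha,\omega))\big)^{i-1}du\le2\omega+2/i.$$

By tameness, $\mathbb P(\beta(U_i,U_j)>N^b\mid\mathcal F_i)\le CN^{-b/\epsilon}$. So the expected number of pairs $i<j\le N$ with both properties is $O(N^{3/2-b/\epsilon}\log N)$. This is summable over powers of $2$. Hence, almost surely for all large $n$,

$$Q_{n,m_n}=Q_{n,m_n}[\varphi_N],\qquad\text{where }\varphi_N=\beta\wedge N^b.$$

*The truncated cost.* For $q\ge1$ and all $t$, tameness gives $\int\varphi_N(u,t)^qdu\le CN^{b(q-1)}$. Exactly $N$ nodes have $\tau_\theta\le N$. So for $q\ge2$, (5) gives

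$$\mathbb E\sum_\theta\max_{l\le N}|M_{l,\theta}[\varphi_N]|^q\le CN\big(N^{(1+b)q/2}+N^{1+b(q-1)}\big)\le CN^{1+(1+b)q/2}.$$

Fix $b'\in((1+b)/2,1)$ and take $q$ large. By Markov's inequality and Borel–Cantelli, eventually all these maxima are at most $N^{b'}$.

By (3) and (4), the probability that some node of level $k\ge1$ has $\tau_\theta\le N$ is at most $N^2(2/3)^{k-1}$. So eventually each path contains only $O(\log N)$ such nodes. Since $I_\theta[\varphi_N]\le I_\theta$, summing along the path to $T_n$ gives

$$Q_{n,m_n}[\varphi_N]\le nS(T_n)+O(N^{b'}\log N).$$

This proves (14). ∎

### Part (c)

**The source.** Given $\epsilon$, form a word by putting the $j$-th binary digit of the seed in position $j+\lfloor2^{\epsilon j}\rfloor$, with zeros elsewhere. If $u$ and $t$ first differ in digit $j$, then $\beta(u,t)=j+\lfloor2^{\epsilon j}\rfloor$ and $|u-t|\le2^{1-j}$. So $\beta$ is $\epsilon$-tame.

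Call a dyadic interval of length $d$ a *$d$-cell*. Comparing two seeds in the same $d$-cell costs at least $d^{-\epsilon}$. We use three facts.

**(i)** If $T_l$ shares a $d$-cell with another of the first $l$ seeds, then $Q_{l,m_l}\ge d^{-\epsilon}$. This holds because the target is always compared with its neighbours in sorted order.

**(ii)** Suppose $m_{l+1}-m_l\in\{0,1\}$. For a seed $x$ already present, let $R_l$ be its rank at time $l$ minus $m_l$. Then $R_l$ changes by at most one per step. So if $R_l\ge0$ at one time and $R_l\le0$ at another, then $T_l=x$ at some time in between (endpoints included).

**(iii)** Almost surely, for all large $n$, every interval $\Gamma\subset[0,1]$ with $|\Gamma|\ge n^{-1/2}$ contains at most $Cn|\Gamma|$ of the first $n$ seeds. For each dyadic $d\le1/n$, it also contains at least $cn|\Gamma|$ $d$-cells occupied by these seeds.

To prove (iii), it suffices to treat the $O(\sqrt n)$ dyadic intervals $\Gamma$ of one length in $[n^{-1/2}/8,\,n^{-1/2}/4]$, and one dyadic $d\in[1/n,2/n)$. Such a $\Gamma$ contains $M\asymp\sqrt n$ cells. While fewer than half are occupied, each new seed occupies a new one with probability at least $|\Gamma|/2$. So the number of occupied cells stochastically dominates $\min(M/2,\mathrm{Bin}(n,|\Gamma|/2))$. Chernoff's bound, a union bound and Borel–Cantelli now give both statements.

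Let $\Gamma_n$ be $\mathcal F_n$-measurable intervals of deterministic length at least $n^{-1/2}$. Let $d_n\le1/n$ be dyadic. Call $n$ *good* if $U_{n+1}$ lies in $\Gamma_n$ and shares a $d_n$-cell with an earlier seed. By (iii) and Lévy's lemma, almost surely there are infinitely many good $n$, provided that

$$\sum_nn\,|\Gamma_n|\,d_n=\infty.\tag{15}$$

Fix $\eta\in(0,1)$.

**The case $\epsilon=1/2$.** For large $n$ take

$$m_n=\Big\lceil\alpha n+\frac{n\sin\log n}{\log n}\Big\rceil,\qquad \Gamma_n=\Big[\alpha,\ \alpha+\frac1{2\log n}\Big],\qquad \frac{\eta}{2n^2}<d_n\le\frac\eta{n^2}.$$

The sequence $(m_n)$ is admissible, its increments eventually lie in $\{0,1\}$, and (15) holds.

By Hoeffding's inequality and Borel–Cantelli, $T_l=\alpha+(\sin\log l+o(1))/\log l$ almost surely. Since $7>2\pi$, for large $n$ the target visits both sides of $\Gamma_n$ during $n<l\le e^7n$.

If $n$ is also good, then (ii) and (i) give an $l$ in this range with

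$$Q_{l,m_l}\ge\eta^{-1/2}n\ge\eta^{-1/2}e^{-7}\,l.$$

Letting $\eta\downarrow0$ along a sequence proves the first claim.

**The case $\epsilon=2/3$.** Take $m_n=\lceil\alpha n\rceil$ and $\eta n^{-3/2}/2<d_n\le\eta n^{-3/2}$. Put

$$\Gamma_n=\begin{cases}(T_n,\ T_n+n^{-1/2})&\text{if }T_n\le\alpha,\\ (T_n-n^{-1/2},\ T_n)&\text{if }T_n>\alpha.\end{cases}$$

Again (15) holds. Let $n$ be large and good, let $x=U_{n+1}$, and define $R_l$ as in (ii).

Suppose $T_n\le\alpha$. Then $x\le\alpha+n^{-1/2}$, and $0\le R_{n+1}\le C\sqrt n$ by (iii). Given $\mathcal F_{n+1}$, the increment $R_{2n+1}-R_{n+1}$ is within $1$ of a $\mathrm{Bin}(n,x)$ variable minus $\alpha n$. By the central limit theorem for $\mathrm{Bin}(n,\alpha+n^{-1/2})$, the event $R_{2n+1}\le0$ has conditional probability at least a constant $c'>0$. The case $T_n>\alpha$ is the same with the signs reversed.

Let $E_l=\{Q_{l,m_l}\ge\eta^{-2/3}l/3\}$ and fix $k$. By (ii) and (i), almost surely

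$$\mathbb P\Big(\bigcup_{l>k}E_l\,\Big|\,\mathcal F_{n+1}\Big)\ge c'\quad\text{for infinitely many }n.$$

By Lévy's zero–one law, the left side converges to the indicator of $\bigcup_{l>k}E_l$. So this event has probability one for every $k$. Letting $\eta\downarrow0$ along a sequence completes the proof. ∎

## 7. Proof of Corollary 4

We have $\mathbb P(\beta(U_1,U_2)>k)=\sum_{|v|=k}p_v^2$. So the series in the corollary converges exactly when $\beta\in L^p$, and the first assertion follows from Theorem 1.

The intermittent source on $r$ symbols has a distinguished symbol $\sigma$. Its words are concatenations of i.i.d. blocks $\sigma^jx$, with $j\ge0$ and $x$ uniform among the symbols other than $\sigma$. The block length $\ell$ satisfies $\mathbb P(\ell>j)=r^{-1}j^{-\gamma}$ for $j\ge1$.

For two independent words with block lengths $\ell_i$ and $\ell_i'$,

$$\ell_1\wedge\ell_1'\ \le\ \beta\ \le\ \sum_{i\ge1}\mathbf 1\{\text{the first }i-1\text{ blocks agree}\}\,(\ell_i\wedge\ell_i').$$

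Each indicator is independent of the factor it multiplies, and its mean decays geometrically in $i$. Since $\mathbb P(\ell_1\wedge\ell_1'>j)=r^{-2}j^{-2\gamma}$, it follows that $\beta\in L^p$ if and only if $p<2\gamma$. This condition is therefore necessary.

If $\gamma>1$ and $p<2\gamma$, apply Theorem 2 with an exponent in $(\max(p,2),2\gamma)$. This gives $\mathsf L_p(\alpha)$ and the almost sure conclusions.

Finally, let $\gamma\le1$. Write $\mathcal I_v$ for the interval of seeds whose words have the prefix $v$, so that $\beta=\sum_v\mathbf 1_{\mathcal I_v\times\mathcal I_v}$ almost everywhere. Given $\delta>0$, choose a prefix $v$ ending in a symbol other than $\sigma$ with $\mathcal I_v\subset B(\alpha,\delta)$. The closures of the nested intervals $\mathcal I_{v\sigma^j}$ share a point $a$. By (1),

$$W_1[\beta_\delta](a)\ge\sum_{j\ge1}|\mathcal I_{v\sigma^j}|=\frac{p_v}r\sum_{j\ge1}j^{-\gamma}=\infty.$$

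So $(K_1)$ fails. Hence $\mathsf L_1(\alpha)$ fails, and with it $\mathsf L_p(\alpha)$ for every $p\ge1$. ∎

## References

- [De] L. Devroye, On the probabilistic worst-case time of "Find", *Algorithmica* 31 (2001), 291–303.
- [FM1] J. A. Fill and J. Matterer, QuickSelect tree process convergence, with an application to distributional convergence for the number of symbol comparisons used by worst-case Find, *Combin. Probab. Comput.* 23 (2014), 805–828.
- [FM2] J. A. Fill and J. Matterer, Convergence of the QuickVal residual, arXiv:2412.12599.
- [FN] J. A. Fill and T. Nakama, Distributional convergence for the number of symbol comparisons used by QuickSelect, *Adv. in Appl. Probab.* 45 (2013), 425–450; arXiv:1202.2599.
- [GR] R. Grübel and U. Rösler, Asymptotic distribution theory for Hoare's selection algorithm, *Adv. in Appl. Probab.* 28 (1996), 252–269.
- [IN] J. Ischebeck and R. Neininger, On fine fluctuations of the complexity of the QuickSelect algorithm, arXiv:2403.07685.
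- [Pl] W. Płecha, The distributional tail of worst-case Quickselect, arXiv:2604.13149.
- [Ro] H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, *Israel J. Math.* 8 (1970), 273–303.
- [VCFF] B. Vallée, J. Clément, J. A. Fill and P. Flajolet, The number of symbol comparisons in QuickSort and QuickSelect, *Proceedings of ICALP 2009*, Springer.
- [vBE] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.
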